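\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{colon}{\bigskipamount}{\bigskipamount}{}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\blacksquare$\bigskip}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Pic}{\operatorname{Pic}}

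\begin{document}

\begin{center}
{\LARGE\bf Divisors and meromorphic functions\\[3mm]
on compact hypercomplex manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $M$ be a compact hypercomplex manifold with Obata holonomy in
$SL(n,\HH)$. Abasheva and Verbitsky conjectured that all but countably many
of its induced complex structures have algebraic dimension zero. This was
known for HKT-manifolds and for nilmanifolds. We prove it when one induced
complex structure is balanced or strongly Gauduchon, when the Obata
connection is flat, for left-invariant structures on compact quotients of
arbitrary Lie groups, and when $M$ has no non-zero exact $SU(2)$-invariant
2-form. The general case remains open. The proofs rest on a theorem valid
for every compact hypercomplex manifold: divisors keep their volume as they
move in the twistor family. Consequently, each divisor of a generic fiber
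lies in a divisor of the twistor space dominating the base, and the
algebraic dimension of a generic fiber is that of the twistor space minus one.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Fujiki \cite{Fu} showed that a generic complex structure in the twistor
family of a compact hyperk\"ahler manifold has no non-constant meromorphic
functions. The reason is cohomological: the volume of a divisor is computed
by a closed form. Without a K\"ahler metric this argument is unavailable,
and the conclusion can fail. This paper studies what replaces it.

\subsection{Hypercomplex manifolds and algebraic dimension}

A {\bf hypercomplex manifold} is a manifold $M$ of real dimension $4n$ with
complex structures $I,J,K$ such that $IJ=-JI=K$. Each unit imaginary
quaternion $L$ then defines a complex manifold $M_L$. These are the fibers
of a holomorphic submersion $p:Z\to\PP^1$, and $Z$ is the {\bf twistor
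space}. A property holds for {\bf generic} $L$ if it holds outside a
countable subset of $\PP^1$. All manifolds are connected, and $a(X)$ denotes
the transcendence degree of the field $\cM(X)$ of meromorphic functions on $X$.

For the Hopf surface $(\HH\setminus0)/(x\sim2x)$, one has $a(M_L)=1$ for
every $L$. Its canonical bundle is non-trivial. The hypercomplex version of
a trivial canonical bundle is the condition that the Obata connection has
holonomy in $SL(n,\HH)$. One then calls $M$ an {\bf $SL(n,\HH)$-manifold}.

\begin{conjecture}[Abasheva--Verbitsky \cite{AV}]\label{conj}
If $M$ is a compact $SL(n,\HH)$-manifold, then $a(M_L)=0$ for generic
$L$.\footnote{The conjecture in \cite{AV} has a second assertion, on
trianalyticity of subvarieties of higher codimension. We do not consider it.}
\end{conjecture}

Two cases were known. Soldatenkov and Verbitsky \cite{SV} proved that a
generic $M_L$ has no divisors if $M$ also carries an HKT (hyperk\"ahler with
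torsion) metric, and asked whether that hypothesis can be removed. Abasheva
and Verbitsky \cite{AV} proved the conjecture for hypercomplex nilmanifolds,
which are $SL(n,\HH)$-manifolds by \cite{BDV}.

\subsection{Divisors in the twistor family}

In a family of non-K\"ahler manifolds, the volume of a moving divisor may
tend to infinity, and the algebraic dimension may drop on a special fiber
\cite{FP}. The usual way to prevent this is to assume that the fibers are
strongly Gauduchon \cite{Po,Ba2}. Twistor families need no such assumption.

\begin{theorem}\label{intro-div}
Let $M$ be any compact hypercomplex manifold.
\begin{description}
\item[(i)] Every irreducible component of the space of divisors in the
fibers of $p$ is compact.
\item[(ii)] For generic $L$, each irreducible divisor of $M_L$ lies in an
irreducible divisor of $Z$ which dominates $\PP^1$.
\item[(iii)] One has $a(M_L)\geq a(Z)-1$ for all $L$, with equality for
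generic $L$.
\end{description}
\end{theorem}

\begin{pf}
See Theorem \ref{compact}, Proposition \ref{spread} and Theorem \ref{algdim}.
\end{pf}

Conjecture \ref{conj} is therefore equivalent to the equality $a(Z)=1$.

\subsection{Manifolds with holonomy in $SL(n,\HH)$}

A compact complex manifold of dimension $N$ is {\bf strongly Gauduchon} if
it has a closed real $(2N-2)$-form with positive definite
$(N-1,N-1)$-part \cite{Po}. Balanced manifolds are examples. Our main
result is the following.

\begin{theorem}\label{main}
Let $M$ be a compact $SL(n,\HH)$-manifold which satisfies one of these
conditions.
\begin{description}
\item[(i)] $M_L$ is strongly Gauduchon for at least one $L$.
\item[(ii)] The Obata connection is flat.
\item[(iii)] Every exact $SU(2)$-invariant 2-form on $M$ is zero.
\item[(iv)] A connected Lie group $G$ acts transitively on the universal
cover of $M$ by hypercomplex automorphisms, and contains $\pi_1(M)$ as a
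cocompact lattice.
\end{description}
Then $a(M_L)=0$ for generic $L$. In case (i), a generic $M_L$ has no
divisors, and the holonomy assumption is unnecessary.
\end{theorem}

\begin{pf}
Case (i) is Corollary \ref{sG}. The other cases follow from Theorem
\ref{algdim}, together with Corollary \ref{flatcases} and Theorem \ref{homog}.
\end{pf}

An HKT $SL(n,\HH)$-manifold has a closed positive $(2n-1,2n-1)$-form
\cite{GV}, so (i) contains the theorem of \cite{SV} on divisors. Case (iv)
extends the theorem of \cite{AV} on algebraic dimension from nilpotent
groups to all Lie groups. The Hopf surface satisfies (ii), (iii) and (iv),
so the holonomy assumption is needed in each of these cases.

The holonomy is used through a single fact: the holomorphic volume forms of
two different fibers have non-zero cup product. From a meromorphic function
on $Z$ we construct an isotopy after which these two forms are divisible by
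a common 1-form, and their product vanishes. There is a parallel with the
work of Goldman and Hirsch \cite{GH}, where the cohomology class of a
parallel volume form excludes rational functions on a compact affine manifold.

\begin{remark}
We do not prove Conjecture \ref{conj} in general. A counterexample would
have a null-homologous effective divisor in \emph{every} $M_L$ (Corollary
\ref{sG}). Its twistor space would carry a pencil whose instanton line
bundle is not flat (Theorem \ref{flat}), and we cannot exclude such pencils.
\end{remark}

\subsection{Contents}

\begin{itemize}
\item Section \ref{sec-prelim} collects standard material on twistor spaces.
\item In Section \ref{sec-degree}, we show that the degree of a line bundle
varies harmonically in the twistor family.
\item In Section \ref{sec-div}, we deduce Theorem \ref{intro-div} and
Theorem \ref{main} (i).
\item Section \ref{sec-flat} contains the isotopy argument, and proves
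Theorem \ref{main} (ii) and (iii).
\item Section \ref{sec-homog} treats quotients of homogeneous manifolds.
\end{itemize}

\section{Hypercomplex manifolds and twistor spaces}\label{sec-prelim}

\subsection{The Obata connection}

Let $M$ be hypercomplex of real dimension $4n$, and put $N=2n$. The {\bf
Obata connection} $\nabla$ is the unique torsion-free connection preserving
$I,J,K$ \cite{Ob}. If it is flat, $M$ is locally isomorphic to $\HH^n$. If
its holonomy lies in $SL(n,\HH)$, each $M_L$ has a non-zero parallel
$(N,0)$-form $\Theta_L$. This form is closed, since $\nabla$ has no torsion.

\begin{claim}\label{cup}
On a compact $SL(n,\HH)$-manifold, $\int_M\Theta_L\wedge\Theta_{L'}\neq0$
whenever $L\neq L'$.
\end{claim}

\begin{pf}
The quaternion $L-L'$ is invertible, so no non-zero covector has type
$(1,0)$ for both $L$ and $L'$. Hence $\Theta_L\wedge\Theta_{L'}$ is a
non-zero parallel form of top degree. It is a constant multiple of the
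volume form $\Theta_L\wedge\overline\Theta_L$.
\end{pf}

\subsection{The twistor space}

The twistor space $Z$ is a complex manifold diffeomorphic to $M\times\PP^1$
\cite{Ka}. The {\bf twistor lines} $\{x\}\times\PP^1$ are holomorphic
sections of $p$, with normal bundle $\cO(1)^{\oplus N}$. The involution
$\sigma(x,L)=(x,-L)$ is antiholomorphic. We write $t$ for a coordinate on
$\PP^1$, $\cO(k)$ for $p^*\cO(k)$, and $Z_\Delta$ for $p^{-1}(\Delta)$. An
irreducible divisor of $Z$ is {\bf horizontal} if it is not a fiber of $p$.

\begin{definition}
An {\bf instanton line bundle} on $M$ is a complex line bundle with a
connection, not necessarily unitary, whose curvature has type $(1,1)$ for
all $L$. Equivalently, the curvature is invariant under the group $SU(2)$
of unit quaternions.
\end{definition}

\begin{theorem}[Ward correspondence; see \cite{CS,KV}]\label{ward}
Let $M$ be hypercomplex, not necessarily compact. Pullback gives an
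equivalence between instanton line bundles on $M$ and holomorphic line
bundles on $Z$ of degree zero on the twistor lines.
\end{theorem}

Every holomorphic line bundle on $Z$ thus has the form
$F(k)=F\otimes\cO(k)$, with $F$ an instanton line bundle, unique up to
isomorphism. If $f$ is a holomorphic section of $F(k)$, then
$\overline{\sigma^*f}$ is a holomorphic section of $\overline F(k)$.

\section{The degree in the twistor family}\label{sec-degree}

In this section and the next, $M$ is an arbitrary compact hypercomplex manifold.

\subsection{A common Gauduchon metric}

Choose a Riemannian metric which is Hermitian for all $L$, with Hermitian
forms $\omega_L$. For a 2-form $\gamma$ and a function $\varphi$, put
\[
\Lambda_L\gamma=\tfrac12\sum_i\gamma(e_i,Le_i),\qquad
d^c_L\varphi=-d\varphi\circ L,
\]
where $(e_i)$ is a real orthonormal frame. Since $\nabla$ is torsion-free
and preserves $L$,
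\[
dd^c_L\varphi(v,Lv)=\nabla^2\varphi(v,v)+\nabla^2\varphi(Lv,Lv).
\]
Taking the trace, we find that the operator
\begin{equation}\label{box}
\square\varphi:=\Lambda_L\,dd^c_L\varphi=\sum_i\nabla^2\varphi(e_i,e_i)
\end{equation}
does not depend on $L$. By Gauduchon's theorem \cite{Ga} for $M_I$, we may
rescale the metric conformally so that
\begin{equation}\label{gaud}
\int_M\square\varphi\,d\!\Vol=0\qquad\text{for all }\varphi\in C^\infty(M).
\end{equation}
By \eqref{box}, this metric is Gauduchon for every $L$ at once, a well-known
observation (see \cite{GT} for $n=1$). We fix it from now on.

Let $\cN$ be a Hermitian holomorphic line bundle on $M_L$, with local
holomorphic frames $\epsilon_i$ and weights $\varphi_i=-\log|\epsilon_i|^2$.
The functions $\square\varphi_i$ agree on overlaps, and the {\bf degree}
\[
\deg_L\cN=\frac1{4\pi}\int_M\square\varphi_i\,d\!\Vol
\]
does not depend on the metric of $\cN$, by \eqref{gaud}. For an effective
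divisor $D$, the Poincar\'e--Lelong formula gives
\begin{equation}\label{degvol}
\deg_L\cO(D)=\frac1{(N-1)!}\int_D\omega_L^{N-1}=\Vol(D).
\end{equation}

\subsection{Harmonicity of the degree}

For line bundles on a fixed complex manifold, the next statement is known
(see \cite{Te}). Here the complex structure varies too.

\begin{proposition}\label{harm}
Let $S$ be a complex manifold, $\tau:S\to\PP^1$ a holomorphic map, and $\cN$
a holomorphic line bundle on $Z\times_{\PP^1}S$. Then
$s\mapsto\deg_{\tau(s)}\cN_s$ is pluriharmonic on $S$.
\end{proposition}

\begin{pf}
We may assume that $S$ is a disc. Identify $Z\times_{\PP^1}S$ with
$M\times S$, and choose a Hermitian metric on $\cN$, with local weights
$\varphi_i(x,s)$. The differences $\varphi_i-\varphi_j$ are pluriharmonic,
and the curves $\{x\}\times S$ are holomorphic. Therefore the functions
$\partial_s\partial_{\bar s}\varphi_i$ glue to a smooth function $\psi$ on
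$M\times S$. Neither $\square$ nor the volume form depends on $s$. Hence,
by \eqref{gaud},
\[
4\pi\,\partial_s\partial_{\bar s}\deg_{\tau(s)}\cN_s
=\int_M\square\,\psi(\cdot,s)\,d\!\Vol=0 .
\]
\end{pf}

\section{Divisors in the twistor family}\label{sec-div}

\subsection{Compactness}

Let $\cC$ be the set of pairs $s=(\tau(s),D_s)$, where $\tau(s)\in\PP^1$ and
$D_s$ is a non-zero effective divisor on $M_{\tau(s)}$. This is the relative
cycle space of Barlet \cite{Ba}. It is a reduced complex space,
$\tau:\cC\to\PP^1$ is holomorphic, and we use two standard properties.
\begin{description}
\item[(a)] In local coordinates $(t,w)$ on $Z$, and locally on $\cC$, there
is a holomorphic function $e(s,w)$ such that $D_s$ is the divisor of
$e(s,\cdot)$.
\item[(b)] The function $s\mapsto\Vol(D_s)$ is continuous, and its sublevel
sets are compact (Bishop's theorem; see \cite{Li}).
\end{description}
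By (b), $\cC$ has at most countably many irreducible components.

\begin{theorem}\label{compact}
Each irreducible component of $\cC$ is compact, and the volume is constant on it.
\end{theorem}

\begin{pf}
Let $S$ be a resolution of singularities of the component. By (a), the
divisors $D_s$ are cut out by a divisor on the manifold $Z\times_{\PP^1}S$.
By \eqref{degvol} and Proposition \ref{harm}, $\Vol(D_s)$ is pluriharmonic
on $S$. By (b), it attains its minimum. It is therefore constant, and (b)
shows that $S$ is compact.
\end{pf}

\subsection{Horizontal divisors}

By Theorem \ref{compact}, $\tau$ maps each component of $\cC$ either onto
$\PP^1$ or to a point. Let $\Sigma\subset\PP^1$ be the countable set of
points which arise in the second way.

\begin{proposition}\label{spread}
If $L\notin\Sigma$, every irreducible divisor $D\subset M_L$ lies in a
horizontal divisor of $Z$.
\end{proposition}

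\begin{pf}
Put $s_0=(L,D)$. There are irreducible compact analytic subsets
$S\subset\cC$ with $s_0\in S$ and $\tau(S)=\PP^1$. Take one of minimal
dimension. We show that it is a curve.

Suppose that $\dim S\geq2$. Let $S_1,\dots,S_r$ be the irreducible
components of $S\cap\tau^{-1}(L)$ through $s_0$. They have dimension
$\dim S-1>0$, so we can choose $s_i\in S_i\setminus\{s_0\}$. The divisor
$D_{s_i}$ differs from $D$ and has the same volume, so it does not contain
$D$. Choose $x\in D$ outside all $D_{s_i}$, and put
\[
S(x)=\{s\in S\mid x\in D_s\}.
\]
The twistor line of $x$ is holomorphic. By (a), $S(x)$ is therefore locally
the zero set of one holomorphic function. It contains $s_0$ and none of the
$s_i$. An irreducible component of $S(x)$ through $s_0$ has dimension
$\dim S-1$, and differs from every $S_i$. Hence it does not lie in
$\tau^{-1}(L)$, and it maps onto $\PP^1$. This contradicts minimality.

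Thus $\tau:S\to\PP^1$ is finite. The union of the $D_s$, $s\in S$, is an
analytic subset of $Z$ of pure dimension $N$ which contains no fiber. One
of its components contains $D$.
\end{pf}

\begin{corollary}\label{sG}
If $M_L$ has a divisor for uncountably many $L$, then every $M_L$ has a
non-zero effective divisor homologous to zero. In particular, if one $M_L$
is strongly Gauduchon, then a generic $M_L$ has no divisors.
\end{corollary}

\begin{pf}
By Proposition \ref{spread}, there is a horizontal divisor $\cD$. Its
restrictions $D_L\subset M_L$ are non-zero effective divisors, and their
class $c\in H^2(M,\mathbb Z)$ does not depend on $L$. A divisor for $-L$ is
also a divisor for $L$, with the opposite coorientation. Hence $D_L+D_{-L}$
is an effective divisor on $M_L$ of class $c-c=0$. On a strongly Gauduchon
manifold this is impossible, because a closed form has positive integral
over every non-zero effective divisor.
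\end{pf}

\subsection{The algebraic dimension of a generic fiber}

We recall three facts about a compact complex manifold $X$. Meromorphic
functions on $X$ are algebraically independent exactly when their
differentials are generically independent \cite{Si}. For every line bundle
$\cN$, one has $h^0(\cN^m)=O(m^{a(X)})$ \cite{Ue}. All but finitely many
irreducible divisors of $X$ lie in the zero set of a non-zero meromorphic
function (Fischer--Forster \cite{FF}).

\begin{theorem}\label{algdim}
One has $a(M_L)\geq a(Z)-1$ for all $L$, with equality for generic $L$.
\end{theorem}

\begin{pf}
Let $t,g_1,\dots,g_r$ be a transcendence basis of $\cM(Z)$, and write
$g_i=f_i/f_0$ with $f_0,\dots,f_r\in H^0(Z,\cN)$. The monomials of degree
$m$ in the $f_i$ are linearly independent over $\C(t)$. Hence $p_*\cN^m$ has
rank at least $\binom{m+r}{r}$. By semicontinuity, $h^0(M_L,\cN^m)$
satisfies the same lower bound for every $L$. This gives $a(M_L)\geq r$.

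Now let $\cD$ be a horizontal divisor which is not a pole of any $g_i$, and
on which some non-zero $\varphi\in\cM(Z)$ vanishes. This excludes only
finitely many horizontal divisors. Take a polynomial relation
$\sum_jq_j(t,g)\varphi^j=0$ with $q_0\neq0$. Then $q_0(t,g)$ vanishes on
$\cD$. Dividing $q_0$ by a polynomial in $t$, we obtain a polynomial
$q(t,g)$ which vanishes on $\cD$ and satisfies $q(t_0,\cdot)\neq0$ for all
$t_0\in\C$.

Take $L\notin\Sigma$ such that $M_L$ is not a pole of $t,g_1,\dots,g_r$, and
$dg_1\wedge\dots\wedge dg_r\neq0$ on $M_L$. A generic $L$ has these
properties. By Proposition \ref{spread}, all but finitely many irreducible
divisors of $M_L$ lie in the zero set of a non-zero polynomial in
$g_1,\dots,g_r$. If $a(M_L)>r$, there is $h\in\cM(M_L)$ with
$dh\wedge dg_1\wedge\dots\wedge dg_r\neq0$. Then infinitely many level sets
of $h$ have a component on which $g_1,\dots,g_r$ are algebraically
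independent. This is a contradiction.
\end{pf}

\section{Pencils in flat line bundles}\label{sec-flat}

From now on, $M$ is a compact $SL(n,\HH)$-manifold.

\subsection{Isotopies of the twistor family}

Let $\Delta\subset\PP^1$ be a disc with centered coordinate $t$. Let
$\nu:X\to Z_\Delta$ be a proper holomorphic map from a manifold, such that
$X\to\Delta$ is a submersion and each $\nu_t:X_t\to M_t$ is bimeromorphic.
Let $\xi$ be a smooth $(1,0)$-vector field on $X$ which lifts $\partial_t$.
For small real $t$, the flow of $\xi+\bar\xi$ gives diffeomorphisms
$\phi_t:X_0\to X_t$.

\begin{lemma}\label{isotopy}
For $t\neq0$, the subbundles $\Lambda^{1,0}(X_0)$ and
$\phi_t^*\Lambda^{1,0}(X_t)$ have zero intersection over some non-empty
open subset of $X_0$.
\end{lemma}

\begin{pf}
The maps $\nu_0$ and $\nu_t\circ\phi_t$ from $X_0$ to $M$ are homotopic, and
have degree one. Therefore
\[
\int_{X_0}\nu_0^*\Theta_0\wedge\phi_t^*\nu_t^*\Theta_t
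=\int_M\Theta_0\wedge\Theta_t ,
\]
which is non-zero by Claim \ref{cup}. At a point where the two subbundles
share a non-zero covector, both factors of the integrand are divisible by
that covector, and the integrand vanishes.
\end{pf}

The rest of this section is devoted to the following theorem and its corollary.

\begin{theorem}\label{flat}
Let $F$ be a flat complex line bundle on $M$, and let $f_1,f_2$ be non-zero
holomorphic sections of $F(k)$ on $Z$. Then $g=f_1/f_2$ is a function of
$t$ alone.
\end{theorem}

Assume the contrary. Choose a disc $\Delta$ such that $g$ restricts to a
non-constant meromorphic function on each fiber of $Z_\Delta$, and
trivialize $\cO(1)$ over $\Delta$. Then $f_1,f_2$ are sections of a flat
bundle on $Z_\Delta$. We denote the flat covariant differential by $d$, and
its restriction to the fibers by $d_v$. To \emph{shrink} $\Delta$ will mean
to replace it by a smaller disc, possibly with a different center.

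\subsection{A section with no critical points off its zero set}

Let $W\subset Z_\Delta\times\PP^1$ be the set of pairs $(z,[a:b])$ such that,
at $z$,
\begin{equation}\label{W}
a\,d_vf_1+b\,d_vf_2=0,\qquad af_1+bf_2\neq0 .
\end{equation}
It is a difference of two closed analytic subsets, and $g$ defines a
holomorphic map $W\to\PP^1$. Denote by $W_t$ the fiber of $W$ over $t$.

\begin{lemma}\label{finite}
For every $t\in\Delta$, the set $g(W_t)$ is finite.
\end{lemma}

\begin{pf}
The closure of $W_t$ is a compact analytic set. Suppose that $g$ is
non-constant on one of its finitely many components. Let $C$ be a resolution
of this component on which $g:C\to\PP^1$ is holomorphic. Substituting
$f_1=gf_2$ in \eqref{W}, we obtain on $C$
\[
\frac{df_2}{f_2}=u\,dg,\qquad u=-\frac{a}{ag+b}\in\cM(C).
\]
The left hand side is closed, because $F$ is flat. So $du\wedge dg=0$, and
$u$ is constant on the connected components of the general fiber of $g$.
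Hence $df_2/f_2$ is the pullback of a meromorphic 1-form $\eta$ on the
compact curve given by the Stein factorization of $g$.

Since $f_2$ is holomorphic, $df_2/f_2$ has simple poles with positive
residues along the zeros of $f_2$, and no other poles. It follows that all
poles of $\eta$ are simple, with positive residues. By the residue theorem,
$\eta$ has no poles. Thus $f_2$ has no zeros on $C$, and $g=f_1/f_2$ is a
holomorphic function on the compact manifold $C$. It is then constant,
contrary to our assumption.
\end{pf}

\begin{lemma}\label{nocrit}
After shrinking $\Delta$, there are $e\geq1$ and a holomorphic section $f$
of $F^e$ on $Z_\Delta$, not identically zero on any fiber, such that
$d_vf\neq0$ wherever $f\neq0$.
\end{lemma}

\begin{pf}
The closure of the graph of $g|_W$ is analytic and proper over $\Delta$. Its
image $R$ under $(t,g)$ is therefore an analytic subset of
$\Delta\times\PP^1$. If $R$ had dimension two, the image of $W$ would
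contain an open set, contradicting Lemma \ref{finite}. After shrinking
$\Delta$, $R$ is thus a finite, possibly empty, union of graphs of
holomorphic maps $t\mapsto[p_j(t):q_j(t)]$. Put
\[
f=P_t(f_1,f_2):=f_1\prod_j\bigl(q_j(t)f_1-p_j(t)f_2\bigr),
\]
and let $e$ be the degree of the homogeneous polynomial $P_t$. As $g$ is
non-constant on each fiber, $f$ does not vanish identically on any of them.

Suppose that $d_vf=0$ and $f\neq0$ at a point $z$. Work in a local flat
frame, and let $a,b$ be the two partial derivatives of $P_t$ at
$(f_1(z),f_2(z))$. Then $a\,d_vf_1+b\,d_vf_2=0$ at $z$, and Euler's identity
gives $af_1+bf_2=ef\neq0$. So $(z,[a:b])\in W$, and $(t,g(z))\in R$. But
then one of the factors of $f$ vanishes at $z$, a contradiction.
\end{pf}

\subsection{Proof of Theorem \ref{flat}}

Take $f$ as in Lemma \ref{nocrit}. Let $\nu:X\to Z_\Delta$ be a log
resolution of its zero divisor, which is an isomorphism over $\{f\neq0\}$.
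We still write $f$ for its pullback, and put $E=\{f=0\}\subset X$. After
shrinking $\Delta$, the manifold $X$ and all non-empty intersections of
components of $E$ are submersive over $\Delta$.

Near each point of $X$ there are holomorphic coordinates
$(t,w_1,\dots,w_N)$ in which $f$, written in a flat frame, does not depend
on $t$. Outside $E$, we can take $w_1=f$, by Lemma \ref{nocrit}. At a point
of $E$, we have $f=u\,w_1^{m_1}\cdots w_r^{m_r}$ with $u$ a unit and
$m_1>0$, and we absorb $u$ into $w_1$. Gluing the local vector fields
$\partial_t$ by a partition of unity, we obtain a $(1,0)$-lift $\xi$ of
$\partial_t$ with $df(\xi)=0$. Also $df(\bar\xi)=0$, since $f$ is holomorphic.

The flow of $\xi+\bar\xi$ thus preserves $X\setminus E$. By Cartan's
formula, it also preserves the closed $(1,0)$-form $\vartheta=df/f$. Hence
\[
\vartheta|_{X_0}=\phi_t^*(\vartheta|_{X_t})
\]
is a section of both $\Lambda^{1,0}(X_0)$ and $\phi_t^*\Lambda^{1,0}(X_t)$.
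It has no zeros on the dense set $X_0\setminus E$. This contradicts Lemma
\ref{isotopy}. \hfill$\blacksquare$

\begin{corollary}\label{flatcases}
If the Obata connection is flat, or if every exact $SU(2)$-invariant 2-form
on $M$ is zero, then $a(Z)=1$.
\end{corollary}

\begin{pf}
Let $g\in\cM(Z)$ be non-zero, with polar divisor $P$. Write $\cO(P)=F(k)$
as in Theorem \ref{ward}, and $g=f_1/f_2$ with $f_i\in H^0(Z,F(k))$.

Suppose that $\nabla$ is flat. The twistor space of a small ball
$U\subset M$ is then a connected neighborhood of a line in
$\PP^{N+1}\setminus\PP^{N-1}$, which is the twistor space of $\HH^n$. A
meromorphic function on such a neighborhood is rational \cite{Bar}. So $P$
is cut out there by a homogeneous polynomial, and $\cO(P)\cong\cO(k)$ over
$U$. By Theorem \ref{ward}, the connection on $F|_U$ is trivial. Thus $F$
is flat, and Theorem \ref{flat} applies.

For the second case, multiply $f_1$ and $f_2$ by $\overline{\sigma^*f_2}$.
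This presents $g$ as a ratio of sections of $(F\otimes\overline F)(2k)$. The
instanton line bundle $F\otimes\overline F$ is topologically trivial, so its
curvature is an exact $SU(2)$-invariant form. By assumption it vanishes, and
Theorem \ref{flat} applies again.
\end{pf}

\section{Quotients of homogeneous manifolds}\label{sec-homog}

Let $\widetilde M$ be the universal cover of $M$, and $\widetilde Z$ its
twistor space.

\subsection{Meromorphic functions on $\widetilde Z$}

The following lemma is a case of Andreotti's theorem on pseudoconcave spaces
\cite{An}. We include a proof, by Siegel's dimension count \cite{Si}.

\begin{lemma}\label{siegel}
Every line bundle on $\widetilde Z$ has a finite-dimensional space of
sections. There are a smooth projective variety $B$ and a generically
submersive meromorphic map $\psi:\widetilde Z\dashrightarrow B$ with
$\cM(\widetilde Z)=\psi^*\cM(B)$.
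\end{lemma}

\begin{pf}
Choose $g_0=t,g_1,\dots,g_r\in\cM(\widetilde Z)$ with
$dg_0\wedge\dots\wedge dg_r\neq0$ and $r$ maximal. Let $P$ be an effective
divisor of degree $d$ on the twistor lines, and let $\ell$ be a general
twistor line. Filter $H^0(\cO(P))$ by the order $j$ of vanishing along
$\ell$. Near a general point of $\ell$, the elements of this space are
holomorphic functions of $g_0,\dots,g_r$. Their leading terms are therefore
sections of $S^jA\otimes\cO_\ell(d)$, where $A$ is the rank $r$ subbundle of
the conormal bundle $\cO_\ell(-1)^{\oplus N}$ generically spanned by the forms
\[
dg_i-\frac{d(g_i|_\ell)}{dt}\,dt,\qquad i=1,\dots,r .
\]
All summands of $A$ have negative degree, so only $j\leq d$ can occur. This gives
\begin{equation}\label{count}
h^0(\cO(P))\leq(d+1)\sum_{j\leq d}\operatorname{rk}S^jA\leq(d+1)^{r+1},
\end{equation}
and the first assertion follows.

Suppose that $1,\varphi,\dots,\varphi^{e-1}$ are linearly independent over
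$\C(g_0,\dots,g_r)$. The $e(m+1)^{r+1}$ monomials
$\varphi^jg_0^{i_0}\cdots g_r^{i_r}$ with $j<e$ and $i_0,\dots,i_r\leq m$ are
then linearly independent. Their poles are bounded by a divisor of degree
$md_0+O(1)$, where $d_0$ depends only on the $g_i$. Letting $m\to\infty$ in
\eqref{count}, we get $e\leq d_0^{r+1}$. By the primitive element theorem,
$\cM(\widetilde Z)$ is a finite extension of $\C(g_0,\dots,g_r)$. Take for
$B$ a smooth projective model of this field.
\end{pf}

\begin{corollary}\label{countable}
The polar divisors of meromorphic functions on $\widetilde Z$ represent only
countably many classes in $\Pic(\widetilde Z)$.
\end{corollary}

\begin{pf}
The cotangent bundle of $\widetilde Z$ is negative on every twistor line, so
$\widetilde Z$ has no non-zero holomorphic 1-forms. The same is then true of
$B$, because $\psi$ is holomorphic outside a subset of codimension two.
Hence $\Pic(B)$ is countable.

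The polar divisor of $\psi^*\varphi$ differs from the pullback of the polar
divisor of $\varphi$ only by divisors which $\psi$ maps into codimension at
least two. These lie in the critical set of $\psi$, so there are countably
many of them.
\end{pf}

\subsection{Invariant linear systems}

\begin{theorem}\label{homog}
Let a connected Lie group $G$ act transitively on $\widetilde M$ by
hypercomplex automorphisms, and contain $\Gamma=\pi_1(M)$ as a cocompact
lattice. Then $a(Z)=1$.
\end{theorem}

\begin{pf}
Suppose that $g\in\cM(Z)$ is non-constant on the general fiber. Let $F(k)$
be the line bundle of its polar divisor, and write $g=f_1/f_2$. We pull all
these objects back to $\widetilde Z$. The group $G$ acts holomorphically on
$\widetilde Z$, and its orbits are the fibers $\widetilde M_t$.

\medskip\noindent{\bf Step 1: the line bundle is $G$-invariant.}
By Corollary \ref{countable}, the translates of $F(k)$ fall into countably
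many isomorphism classes. By Theorem \ref{ward}, the curvature of $F$ has
countably many translates. Since $G$ is connected, the curvature is
invariant. On a simply connected manifold, a line bundle with connection is
determined by its curvature. Hence every element of $G$ lifts to $F(k)$. The
lift is unique up to a scalar, because holomorphic functions on
$\widetilde Z$ are constant.

We obtain a projective representation of $G$ on the finite-dimensional space
$V=H^0(\widetilde Z,F(k))$. It is continuous, since it is the action of $G$
on the corresponding divisors. Let $\widehat G\subset GL(V)$ be the group of
all lifts.

\medskip\noindent{\bf Step 2: $f_1$ and $f_2$ lie in a unitary subrepresentation.}
We use the argument of Furstenberg's proof of the Borel density theorem. His
lemma states that a probability measure on $\PP(U)$ with non-compact
stabilizer in $PGL(U)$ is supported on a union of two proper subspaces
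\cite{Fur}, \cite[Section 3.2]{Zi}.

Let $U\subset V\oplus V$ be the span of the $\widehat G$-orbit of
$(f_1,f_2)$. The point $[(f_1,f_2)]\in\PP(U)$ is fixed by $\Gamma$. Its
$G$-orbit thus carries an invariant probability measure, coming from
$G/\Gamma$. This orbit spans $U$ and is a real analytic image of the
connected manifold $G$, so it does not lie in a union of two proper
subspaces. Hence the image of $G$ in $PGL(U)$ is relatively compact.

Let $K\subset\widehat G$ consist of the elements whose determinant on $U$
has modulus one. Every element of $G$ has a lift in $K$. The group $K$ is
bounded on $U$, and therefore on the sum $V'\subset V$ of the two
projections of $U$. So $V'$ is a unitary representation of $K$ which contains
$f_1$ and $f_2$.

\medskip\noindent{\bf Step 3: $V'$ has an irreducible summand of dimension
at least two.}
Otherwise, $V'$ has a basis of common eigenvectors $s_i$. Their zero sets are
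$G$-invariant, hence unions of fibers. On any other fiber, $s_i/s_j$ is a
holomorphic function whose absolute value is $G$-invariant, so it is
constant. Then $g$ is constant on the general fiber, contrary to our assumption.

\medskip\noindent{\bf Step 4: the isotopy.}
Let $V''$ be such a summand, and $S$ the image of $G$ in $PU(V'')$. By
Schur's lemma, the Lie algebra of $S$ has trivial center. So $S$ is compact
and semisimple. The base locus of $V''$ is $G$-invariant, hence a union of
fibers. Over a disc $\Delta$ which avoids them, we get a $G$-equivariant
holomorphic map
\[
\pi:\widetilde Z_\Delta\longrightarrow\PP\bigl((V'')^*\bigr).
\]
It maps each $\widetilde M_t$ submersively onto an $S$-orbit $Y_t$. Since
$\pi$ is holomorphic, $Y_t$ is a compact complex submanifold. It is
therefore stable under the complexification of $S$, and it contains the
highest weight line, by Borel's fixed point theorem. So $Y_t$ is the highest
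weight orbit $Y$. This orbit does not depend on $t$, and has positive dimension.

The bundle $\ker d\pi$ is $\Gamma$-invariant, so it descends to $Z_\Delta$.
It surjects onto $T\Delta$, because $\pi:\widetilde Z_\Delta\to Y$ is a
submersion on each fiber. Choose a $(1,0)$-lift $\xi$ of $\partial_t$ in
this bundle. The flow of $\xi+\bar\xi$, lifted to $\widetilde Z_\Delta$,
preserves $\pi$. Thus the non-zero bundle $\pi^*\Lambda^{1,0}(Y)$ descends
to a common subbundle of $\Lambda^{1,0}(M_0)$ and
$\phi_t^*\Lambda^{1,0}(M_t)$. This contradicts Lemma \ref{isotopy}, applied
to $X=Z_\Delta$.
\end{pf}

\end{document}
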